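# A short proof of the Goto–Yamamoto theorem on toric degenerations of Calabi–Yau complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto and Yamamoto studied Gross's toric degenerations of Batyrev–Borisov complete intersections. They showed that the non-archimedean Calabi–Yau metric is toric exactly when a real Monge–Ampère equation on a tropical sphere is solvable, and that Li's comparison property then holds. We give a short proof of the full theorem. It includes the construction of a semistable model and the identification of the essential skeleton, which the original proof imports from a separate paper.

## 1. Introduction

### 1.1. Setting

We use the setting of [GY], which follows Gross [Gr]. Let $R=\mathbb C[[t]]$ and $K=\mathbb C((t))$, with $\log|t|=-1$. Let $d,r\ge1$, let $M$ be a lattice of rank $d+r$ with dual $N$, and put $T=\operatorname{Spec}K[M]$. Define $\operatorname{trop}:T^{\rm an}\to N_{\mathbb R}$ by $\langle m,\operatorname{trop}x\rangle=-\log|z^m(x)|$. The support function of a polyhedron $P$ is $-\min_{p\in P}\langle p,\cdot\rangle$, and $P^\circ$ is its relative interior.

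**The nef partition.** Let $\Delta=\sum_{i=1}^r\Delta_i\subset M_{\mathbb R}$ and $\nabla=\sum_{i=1}^r\nabla_i\subset N_{\mathbb R}$ be dual nef partitions of reflexive polytopes. Let $\varphi_i,\check\varphi_i$ be the support functions of $\Delta_i,\nabla_i$, and put
$$S_i=(\Delta_i\cap M)\setminus\{0\},\qquad E_i=(\nabla_i\cap N)\setminus\{0\}.$$
By the basic duality of nef partitions [BN, §3], $S=\bigsqcup S_i$ and $E=\bigsqcup E_i$ are the sets of nonzero lattice points of the polar polytopes $\nabla^*$ and $\Delta^*$, and
$$\check\varphi_j|_{S_i}=\delta_{ij},\qquad \varphi_j|_{E_i}=\delta_{ij}.\tag{1}$$

Let $\Sigma'$ and $\check\Sigma'$ refine the normal fans of $\Delta$ and $\nabla$, with ray generators in $E$ and $S$. Let $h$ and $\check h$ be integral strictly convex piecewise linear functions on them, with $\check h'=\check h-\sum\check\varphi_i$ convex. Write $\Delta_h,\nabla_{\check h},\nabla_{\check h'}$ for the polytopes with support functions $h,\check h,\check h'$. In particular,
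$$\nabla_{\check h}=\{n:\langle m,n\rangle+\check h(m)\ge0\text{ for all }m\in S\}.$$

**The degeneration.** Let $\tilde\varphi_i$ be the support function, on $N_{\mathbb R}\times\mathbb R_{\ge0}$, of the lattice polyhedron
$$\tilde\Delta_i=\{(m,l):m\in\Delta_i,\ l\ge\check h'(m)\}.$$
As in [GY, §2], we are given a unimodular refinement $\tilde\Sigma'$ of the normal fan of $\sum\tilde\Delta_i$ such that:

- its cones in $N_{\mathbb R}\times\{0\}$ form $\Sigma'$;
- its other ray generators have the form $(n,1)$ with $n\in\nabla_{\check h'}$;
- it carries a strictly convex function, so its toric variety is projective over $\mathbb A^1=\operatorname{Spec}\mathbb C[t]$.

Let $Y$ be the smooth toric $K$-variety of $\Sigma'$. By unimodularity and (1), its ray generators are exactly the elements of $E$. Write $D_e$ for the toric divisor of a generator $e$, and put $H_i=\sum_{e\in E_i}D_e$.

The Calabi–Yau variety $X\subset Y$ is cut out by the sections $1+ts_i$ of $\mathcal O(H_i)$, where $s_i$ is a general polynomial with exponents in $\tilde\Delta_i$. We have $\check h=\check h'+1$ on $S$. So, up to units of $R$, these sections are
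$$f_i=1+\sum_{m\in S_i}w_m,\qquad w_m=a_mt^{\check h(m)}z^m,\tag{2}$$
where $a_m\in R^\times$ and the values $a_m(0)$ are general. As in [GY], $X$ is assumed irreducible. It is polarized by $L=\mathcal O(\sum_e h(e)D_e)|_X$. Let $s$ be the canonical rational section of $L$.

Let $\mathcal P(\Delta_h)$ be the set of convex functions $\phi$ on $N_{\mathbb R}$ with $\phi-h$ bounded. The semipositive toric metrics on $L^{\rm an}$ are the metrics $\Phi_\phi$, for $\phi\in\mathcal P(\Delta_h)$, given by
$$-\log\|s\|=\phi\circ\operatorname{trop}.$$

**The tropical spheres** [HZ]. For $n\in\nabla_{\check h}$ put $S_i(n)=\{m\in S_i:\langle m,n\rangle+\check h(m)=0\}$, and set
$$B=\{n\in\nabla_{\check h}:S_i(n)\neq\emptyset\text{ for all }i\}.$$
Define $A\subset\Delta_h$ in the same way from $h$ and the $E_i$. These sets are unions of $d$-dimensional faces of $\nabla_{\check h}$ and $\Delta_h$, called their *facets*. Let $\mu$ and $\nu$ be the lattice-normalized Lebesgue measures on $A$ and $B$, and put $\tilde\nu=\nu/\nu(B)$.

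### 1.2. The theorem

A *semistable model* is a regular, flat, projective model over $R$ whose special fibre is reduced with simple normal crossings. Its dual complex embeds in $X^{\rm an}$, and there is a retraction $\rho$ onto it. The essential skeleton $\operatorname{Sk}(X)$ is a subcomplex.

The *Calabi–Yau metric* is the continuous semipositive metric on $L^{\rm an}$ whose Monge–Ampère measure is $(L^d)$ times the Lebesgue probability measure of $\operatorname{Sk}(X)$. It exists and is unique up to scaling [BFJ].

Li's *NA MA–real MA comparison property* [Li1] asks for a semistable model $(\mathscr X,\mathscr L)$ of $(X,L)$ with the following property. If the Calabi–Yau metric is written as $\|\cdot\|_{\mathscr L}\exp(-\psi)$, then $\psi=\psi\circ\rho$ on $\rho^{-1}(\sigma^\circ)$ for every $d$-simplex $\sigma$ of $\operatorname{Sk}(X)$.

**Theorem.**

**(0)** *The map $\operatorname{trop}$ identifies $\operatorname{Sk}(X)$ homeomorphically with $B$, and its Lebesgue probability measure with $\tilde\nu$.*

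**(1)** *The following are equivalent.*

- (i) *Some $\phi\in\mathcal P(\Delta_h)$ satisfies $\operatorname{MA}_{\mathbb R}(\phi|_{\tau^\circ})=\mu(A)\,\tilde\nu|_{\tau^\circ}$ for every facet $\tau$ of $B$.*
- (ii) *The solution of $\operatorname{MA}(\Phi)=(L^d)\tilde\nu$ is $\Phi_\phi$ for some $\phi\in\mathcal P(\Delta_h)$.*

**(2)** *If (i) or (ii) holds, then $(X,L)$ has the comparison property. Hence the metric SYZ conjecture holds for the family: for every $\varepsilon>0$ and all sufficiently small $t\neq0$, the fibre $X_t$ has a special Lagrangian torus fibration on an open set of normalized Calabi–Yau volume at least $1-\varepsilon$.*

Parts (1) and (2) are the main theorem of Goto and Yamamoto [GY]. The identification in (0), which they quote, is due to Yamamoto [Ya].

### 1.3. Previous work and what is new

Hypersurface cases were treated by Hultgren–Jonsson–Mazzon–McCleerey [HJMM], Pille-Schneider [PS] and Li [Li2]. The only earlier proof of the full theorem that I know is [GY] together with [Ya].

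Two later developments overlap with it.

- Blum–Liu [BL] and Li [Li3] prove the metric SYZ conjecture for all polarized maximal degenerations, using deep finite generation results from birational geometry. Their theorem gives the weak comparison property, over an open set of full measure. It does not assert (1), or the comparison over entire open simplices in (2).
- Lin [Lin] describes Monge–Ampère measures of toric metrics on arbitrary subvarieties, using $\delta$-forms and the polyhedral measures of [BMP]. Proposition 3 below is a multiplicity-one case of that formula. We prove it directly.

What is new here is the proof. Each main step of [GY] is replaced by a short elementary argument.

| Step | In [GY] and [Ya] | Here |
|---|---|---|
| Model and skeleton | Repeated blow-ups of the singular degeneration, computed in charts using shuffles | Star subdivisions of the ambient fan, then Bertini |
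| Invariance of the potential | Those charts, and a Legendre representation of the metric | Transversality to the toric boundary |
| Comparison of measures | Vilsmeier's theorem [Vi] | A contraction mapping reduces it to the toric case |
| $(L^d)=d!\,\mu(A)$ | Exact sequences, Serre vanishing, inclusion–exclusion, Ehrhart theory, Riemann–Roch | Expanding one intersection product |

We also compare the measures on whole open facets of $B$, as (i) requires. In [GY, §5] they are compared on the open simplices of a triangulation, which leaves the walls inside a facet to be accounted for in (ii)⇒(i).

Some ideas are borrowed. Obtaining models as transverse closures in toric schemes is the method of tropical compactifications [Te, HK]. Affinoid torus charts for these degenerations appear in [HJMM, PS, Ya]. The closing mass count is that of [HJMM, Li2, GY].

### 1.4. Results used

Besides textbook toric geometry [Fu] and Bertini's theorem, we use four general facts. No result of [GY] or [Ya] is used.

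**(F1)** For a continuous semipositive metric on an ample line bundle $L$ in dimension $d$, the measure $\operatorname{MA}$ is positive of mass $(L^d)$. It is defined locally: on an open set $U$ where $s$ is a frame, it depends only on the analytic space $U$ and the function $\log\|s\|$. See [CLD, §§5.6, 6.9] and [BE, §8].

**(F2)** Let $P$ be a full-dimensional lattice polytope in $\mathbb R^d$, and let $\theta$ be a convex function at bounded distance from its support function. Then $\theta$ defines a semipositive toric metric on the polarized toric variety of $P$, with measure $d!\,\gamma_*\operatorname{MA}_{\mathbb R}(\theta)$. Here $\gamma$ is the continuous section of $\operatorname{trop}$ given by Gauss norms [BPS, Theorems 4.8.1, 4.8.11].

**(F3)** If a semistable model has trivial relative canonical bundle, its dual complex is the essential skeleton [NX, Theorem 3.3.3].

**(F4)** For a polarized algebraic Calabi–Yau degeneration with a semistable model and $\dim\operatorname{Sk}(X)=\dim X$, the comparison property implies the metric SYZ conjecture [Li1, Theorem 1.3]. As in [GY], this is used only for the last sentence of (2).

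## 2. The model, and parts (0) and (2)

**Lemma 1.** *For each $n\in B$ there is a homomorphism $u:M\to\mathbb Z^r$ that sends every element of $S_i(n)$ to the $i$-th basis vector, for all $i$.*

*Proof.* All the $S_i(n)$ lie in the normal cone of $\nabla_{\check h}$ at $n$, which is a cone of $\check\Sigma'$. On that cone, $(\check\varphi_1,\dots,\check\varphi_r)$ agrees with an integral linear map $u$. Now apply (1). ∎

**Proposition 2.** *There is a semistable model $(\mathscr X,\mathscr L)$ of $(X,L)$ with trivial relative canonical bundle, whose dual complex is a unimodular triangulation of $B$. Moreover,*
$$\operatorname{trop}(x)=\rho(x)\quad\text{and}\quad\|s(x)\|_{\mathscr L}=1\tag{3}$$
*whenever $x$ lies in the dual complex or $\rho(x)$ lies in an open $d$-simplex.*

*Proof.* We blow up the ambient toric variety until the equations (2) move in base point free systems.

**Step 1: the fan.** Let $\ell$ be the last coordinate on $N_{\mathbb R}\times\mathbb R_{\ge0}$. Put $\lambda_i=\tilde\varphi_i-\ell$, which is linear on each cone of $\tilde\Sigma'$. Since $\tilde\varphi_i(n,\ell)=\max_{m\in\Delta_i\cap M}(-\langle m,n\rangle-\ell\check h'(m))$, we have
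$$g_i:=\max(0,\lambda_i)=\max\Big(0,\ \max_{m\in S_i}\big(-\langle m,n\rangle-\ell\,\check h(m)\big)\Big).\tag{4}$$

Call a ray generator *vertical* if $\ell>0$ on it. The other generators are the elements of $E$, and $\lambda_i|_{E_j}=\delta_{ij}$. The vertical generators of $\tilde\Sigma'$ lie in $\nabla_{\check h'}\times\{1\}$, where $\tilde\varphi_i=0$. So the following holds:
$$\text{every vertical generator }v\text{ has }\ell(v)=1\text{ and }\lambda_j(v)\in\{0,-1\}\text{ for all }j.\tag{$*$}$$

Fix $i$. Call a two-dimensional cone *bad* if $\lambda_i$ is negative at one generator and positive at the other. Its generators are then a vertical $v$ with $\lambda_i(v)=-1$ and some $e\in E_i$. Take the star subdivision at $v+e$. This blows up a smooth centre over $t=0$, so it preserves unimodularity, projectivity and the subfan $\Sigma'$. We have
$$\ell(v+e)=1,\qquad\lambda_i(v+e)=0,\qquad\lambda_j(v+e)=\lambda_j(v)\quad(j\ne i).$$
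Thus $(*)$ is preserved, one bad cone disappears, and none is created. Repeat until none is left. Then $\lambda_i$ changes sign on no cone, so $g_i$ is linear on each cone. Do this for $i=1,\dots,r$ in turn, and let $\mathscr Y\to\mathbb A^1$ be the resulting smooth toric variety.

By $(*)$, $\operatorname{div}(t)$ is the reduced sum of the vertical toric divisors. Also $g_i$ equals $1$ on $E_i$ and $0$ at all other generators. With (4), this has two consequences.

- (a) The divisor of $g_i$ on $\mathscr Y$ is $H_i=\sum_{e\in E_i}D_e$. The sections $1$ and $t^{\check h(m)}z^m$, for $m\in S_i$, generate $\mathcal O(H_i)$.
- (b) The cones with only vertical generators have union $\{g_1=\dots=g_r=0\}$. At height $\ell=1$ they therefore form a unimodular triangulation $\mathcal T$ of $\nabla_{\check h}$. Being a union of faces, $B$ is a subcomplex.

**Step 2: Bertini.** Let $\mathscr X\subset\mathscr Y\times_{\mathbb A^1}\operatorname{Spec}R$ be the common zero scheme of the sections $f_i$ of $\mathcal O(H_i)$. It is projective, with generic fibre $X$.

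By (a) and Bertini's theorem, $\mathscr X$ meets each torus orbit over $t=0$ in a smooth subscheme of codimension $r$, possibly empty. So at every closed point of $\mathscr X$, the $f_i$ and the equations of the toric divisors through that point form part of a regular system of parameters of the ambient space. Hence $\mathscr X$ is a semistable model, transverse to all toric strata.

Since $K_{\mathscr Y}+\sum H_i\sim-\operatorname{div}(t)\sim0$, adjunction shows that $\omega_{\mathscr X/R}$ is trivial.

**Step 3: the dual complex.** The nonempty intersections of vertical divisors of $\mathscr Y$ are the orbit closures $\overline{O_\sigma}$, for $\sigma\in\mathcal T$. By transversality, $\mathscr X\cap O_\sigma$ is dense in $\mathscr X\cap\overline{O_\sigma}$.

Pick $n\in\sigma^\circ$. For $m\in S_i$, the monomial $t^{\check h(m)}z^m$ restricts to a character of $O_\sigma$ if $m\in S_i(n)$, and to zero otherwise. If $\sigma\not\subset B$, some $f_i$ therefore restricts to $1$, and $\mathscr X\cap O_\sigma$ is empty.

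If $\sigma\subset B$, Lemma 1 gives a surjection $(m,l)\mapsto u(m)$ from the character lattice of $O_\sigma$ onto $\mathbb Z^r$. A splitting gives $O_\sigma=\mathbb G_m^r\times O'$, with coordinates $y_1,\dots,y_r$ on the first factor. The equations become
$$1+y_iq_i=0\qquad(1\le i\le r),$$
where the $q_i$ are nonzero regular functions on the torus $O'$. So $\mathscr X\cap O_\sigma\cong\{q_1\cdots q_r\neq0\}\subset O'$ is nonempty and irreducible. The dual complex of $\mathscr X$ is thus $\mathcal T|_B$.

**Step 4: the retraction.** Put $\mathscr L=\mathcal O(\sum_{e\in E}h(e)D_e)|_{\mathscr X}$. In both cases of (3), the centre of $x$ is the generic point of a stratum $\mathscr X\cap\overline{O_\sigma}$; in the second case this is because the stratum is a single point. So the centre lies in $O_\sigma$, and hence on no $D_e$ with $e\in E$. It follows that $x\in T^{\rm an}$ and $\|s(x)\|_{\mathscr L}=1$.

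Let $n_j$ be the vertices of $\sigma$, and let $\xi_j$ be local equations of the corresponding vertical divisors. Near the centre, $z^m$ is a unit times $\prod_j\xi_j^{\langle m,n_j\rangle}$. Therefore
$$\operatorname{trop}(x)=\sum_j\big(-\log|\xi_j(x)|\big)\,n_j .$$
By definition, these coefficients are the barycentric coordinates of $\rho(x)$. ∎

**Proof of (0).** By (F3), $\operatorname{Sk}(X)$ is the dual complex of $\mathscr X$. By (3), $\operatorname{trop}$ maps it simplicially and isomorphically onto $\mathcal T|_B$. The simplices of $\mathcal T$ are unimodular, so the Lebesgue measures correspond. ∎

**Proof of (2), assuming (ii).** Let $\sigma$ be a $d$-simplex. By (3), on $\rho^{-1}(\sigma^\circ)$ the potential of $\Phi_\phi$ is
$$\psi=\phi\circ\operatorname{trop}+\log\|s\|_{\mathscr L}=\phi\circ\rho .$$
So $\psi=\psi\circ\rho$ there, which is the comparison property. The model is defined over a Zariski neighbourhood of $0\in\mathbb A^1$, and $\dim\operatorname{Sk}(X)=d$. Hence (F4) gives the metric SYZ conjecture. ∎

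It remains to prove (1), which also gives (2) under (i).

## 3. The Monge–Ampère measure, and part (1)

From now on we identify $B$ with $\operatorname{Sk}(X)$.

**Proposition 3.** *For each facet $\tau$ of $B$, the set $U_\tau=X^{\rm an}\cap\operatorname{trop}^{-1}(\tau^\circ)$ is open in $X^{\rm an}$. For every $\phi\in\mathcal P(\Delta_h)$,*
$$\operatorname{MA}(\Phi_\phi)|_{U_\tau}=d!\,\operatorname{MA}_{\mathbb R}(\phi|_{\tau^\circ}).$$

*Proof.* **Coordinates.** The sets $S_i(n)$ do not depend on $n\in\tau^\circ$. Choose $m_i\in S_i(n)$, and take $u$ from Lemma 1. Then
$$M=\mathbb Zm_1\oplus\dots\oplus\mathbb Zm_r\oplus M',\qquad M'=\ker u.$$
The linear forms that are constant on $\tau$ form an $r$-dimensional space containing all the $S_i(n)$. The $m_i$ are a basis of this space, so $u$ is injective on it. Hence $S_i(n)=\{m_i\}$.

Write $T=\mathbb G_m^r\times T'$, with coordinates $y_i=w_{m_i}$ on the first factor and $T'=\operatorname{Spec}K[M']$. Restriction to $M'$ identifies the affine span of $\tau$ with $N'_{\mathbb R}=\operatorname{Hom}(M',\mathbb R)$, respecting lattices. Let $U'\subset T'^{\,\rm an}$ be the preimage of $\tau^\circ$ under the tropicalization map $\operatorname{trop}'$ of $T'$.

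A point of $T^{\rm an}$ lies over $\tau^\circ$ exactly when all $|y_i|=1$ and $|w_m|<1$ for all $m\in S\setminus\{m_1,\dots,m_r\}$. On $X$, the inequalities imply the equalities, by (2). So $U_\tau$ is open.

**The projection $U_\tau\to U'$ is an isomorphism.** It suffices to check this over each affinoid $V\subset U'$ that is the preimage of a rational $d$-polytope in $\tau^\circ$. Over $V$, the equations (2) read $y=F(y)$, where
$$F_i(y)=-1-\sum_{m\in S_i\setminus\{m_i\}}b_m\,y^{u(m)}$$
and the $b_m$ are functions on $V$ with $\sup_V|b_m|\le c<1$.

Consider the $r$-tuples of analytic functions on $V$ that have absolute value $1$ everywhere. They form a complete metric space for the supremum norm. By the ultrametric inequality, $F$ maps this space to itself and is $c$-Lipschitz. So $F$ has a fixed point, whose graph is a closed subspace of $U_\tau|_V$.

For any point $x\in U_\tau|_V$, the same estimate shows that $F$ has only one fixed point with all $|y_i|=1$ over the completed residue field of $x$. Hence $x$ lies on the graph. As $U_\tau|_V$ is reduced, it equals the graph.

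**The measure.** Let $\theta$ be the restriction of $\phi$ to the affine span of $\tau$, viewed as a function on $N'_{\mathbb R}$. It is at bounded distance from the support function of the projection of $\Delta_h$ to $M'_{\mathbb R}$. The isomorphism $U_\tau\cong U'$ carries $-\log\|s\|$ to $\theta\circ\operatorname{trop}'$. By (F1) and (F2),
$$\operatorname{MA}(\Phi_\phi)|_{U_\tau}=d!\,\gamma_*\operatorname{MA}_{\mathbb R}(\phi|_{\tau^\circ}).$$

It remains to see that $\gamma$ agrees with the section $\tau^\circ\subset\operatorname{Sk}(X)$. Suppose the coordinates of $n\in N'_{\mathbb R}$, together with $1$, are linearly independent over $\mathbb Q$. Over $n$, the terms of any Laurent polynomial have distinct absolute values, so the fibre of $\operatorname{trop}'$ is a single point. Such $n$ are dense, so the two continuous sections coincide. ∎

**Lemma 4.** $(L^d)=d!\,\mu(A)$.

*Proof.* Write $L$ also for the line bundle of $\Delta_h$ on $Y$. Since $X$ has class $H_1\cdots H_r$, its degree is
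$$\sum_{(e_1,\dots,e_r)\in E_1\times\dots\times E_r}(L^d\cdot D_{e_1}\cdots D_{e_r}).$$
In each term the $e_i$ are distinct. So the term vanishes unless they span a cone of $\Sigma'$. In that case, since $Y$ is smooth, it equals $d!\operatorname{vol}(G)$, where $G$ is the $d$-dimensional face of $\Delta_h$ dual to that cone [Fu, §5.3]. By the definition of $A$, these faces are exactly the facets of $A$, each occurring once. ∎

**Proof of (1).** By Proposition 3 and Lemma 4, a function $\phi\in\mathcal P(\Delta_h)$ satisfies the equations in (i) if and only if
$$\operatorname{MA}(\Phi_\phi)=(L^d)\,\tilde\nu\quad\text{on }U=\bigsqcup_\tau U_\tau .$$
Both sides are positive measures on $X^{\rm an}$ of total mass $(L^d)$, and the right side has all its mass on $U$. So they agree on $U$ if and only if they agree on $X^{\rm an}$. This proves (i)⇔(ii), with the same $\phi$, and completes the proof of the Theorem. ∎
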